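\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\p}{_{\ge0}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{States induced by units, via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong unit in a finitely presented cancellative hoop assigns a denominator to each discrete extremal state. Panti and Ravotti proved that these states, listed by nondecreasing denominators, converge in the Ces\`aro sense to an automorphism-invariant state. We give a short elementary proof, in which the sum over all denominators up to a given bound is recovered from a Riemann sum on the cone of real-valued homomorphisms of the hoop. No use is made of Ehrhart theory, M\"obius inversion, totient estimates, or McNaughton representations. The limit state appears as an average over a truncated cone, and the formula relating the measures induced by two units follows by passing to polar coordinates.
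\end{abstract}

\keywords{cancellative hoop, strong unit, state, primitive point, Ces\`aro mean.}

\thanks{\emph{2020 Math.~Subj.~Class.}: 03G25; 06F20; 11K06.}

\maketitle

\section{Introduction}

A \newword{cancellative hoop} is a member $(H,+,\dotminus,0)$ of the equational class generated by the nonnegative reals $\Rbb\p$ under addition and the truncated difference $x\dotminus y=\max\set{0,x-y}$. It is ordered by declaring $h\le g$ when $h\dotminus g=0$. Up to isomorphism, these algebras are the positive cones of lattice-ordered abelian groups~\cite[Theorem~1.17]{BF}; in logic they provide the semantics of product logic without falsum. We call $u\in H$ a \newword{unit} if each element of $H$ lies below some multiple of $u$. The one-element hoop carries no states, and is excluded throughout.

A \newword{state} of $(H,u)$ is an additive map $m:H\to\Rbb\p$ with $m(u)=1$. It is \newword{automorphism-invariant} if $m\circ\sigma=m$ whenever $\sigma$ is an automorphism of $H$ fixing~$u$. We take as known that the set $E_u$ of extremal states is nonempty, and consists exactly of the states that are hoop homomorphisms~\cite[Corollary~4.4 and Theorem~12.18]{G}. An element $e$ of $E_u$ is \newword{discrete} if $be$ is integer-valued for some integer $b\ge1$. The least such $b$ is the \newword{denominator} of $e$; equivalently, the range of $e$ is $b^{-1}\Zbb\p$.

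Mundici constructed automorphism-invariant states by integration, first for free finitely generated MV-algebras~\cite{M95} and then for finitely presented ones~\cite{M08}. Panti and Ravotti found a construction that refers to no representation. Their main result~\cite[Theorem~4.2]{PR} states that, for finitely presented $H$, the Ces\`aro means of the discrete extremal states, taken by nondecreasing denominators, converge to an automorphism-invariant state. The model case is the uniform distribution of the rational points of a cube~\cite[Theorem~1.3]{P}. They also computed how the associated measure changes with the unit~\cite[Theorem~6.1]{PR}. We reprove both results in full generality, as Theorems~\ref{main} and~\ref{density}.

The proof in~\cite{PR}, which is the only one we know of, counts states one denominator at a time. Once $H$ is represented by McNaughton functions, this means counting primitive points in slices of a cone. The slices require a relative volume corrected by an arithmetical index, and the count combines Ehrhart quasipolynomials, M\"obius inversion, the asymptotics of Jordan's totient, and a divisor-sum estimate from~\cite{P}. Inclusion-exclusion in a polytopal complex, two summability lemmas and an approximation by step functions complete the argument.

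Counting by slices yields finer information than the theorem needs (the difference is discussed in~\cite[\S4]{P}). We sum instead over the solid region below a slice. The sum over all its integer points is a Riemann sum, and the inequality $\zeta(2)<2$ suffices to pass to the primitive ones. All the tools listed in the previous paragraph can then be dropped. Apart from the facts on $E_u$ recalled above, the proof of Theorem~\ref{main} uses only linear algebra and calculus.

The ingredients are classical, and our contribution is to show that they suffice. The use of polyhedral cones for finitely presented lattice-ordered structures goes back to Baker and Beynon~\cite{Ba,Be}. The correspondence between discrete states and primitive points is that of~\cite[Lemma~2.3]{PR}, which we derive again directly from a presentation. The density of primitive points in a dilated region is a textbook matter, usually treated by M\"obius inversion~\cite[\S\S18.5, 24.10]{HW}, and Farey points are viewed in this way in, for instance,~\cite{Ma}. The comparison of upper limits that replaces the inversion here is a folklore device, in the spirit of Chebyshev's bounds for primes.

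\section{Homomorphisms and cells}

Let $u$ be a unit of the cancellative hoop
$$
H=\langle x_1,\ldots,x_n;\ p_1=q_1,\ldots,p_r=q_r\rangle .
$$
By the definition of a presentation, a homomorphism $H\to\Rbb\p$ is the same thing as a point $w\in\Rbb\p^n$ satisfying the equations $p_j(w)=q_j(w)$; its coordinates are the images of the generators. Let $K$ be the set of all such points other than the origin.

For $h\in H$ and $w\in K$, let $\bb{h}(w)$ be the image of $h$ under $w$. It is computed by evaluating at $w$ any term that represents $h$. Terms define continuous, positively homogeneous functions that take integer values on integer points. Thus $K$ is a union of open rays from the origin, and each $\bb{h}:K\to\Rbb\p$ has the same three properties. In this notation
$$
E_u=K\cap\set{\bb{u}=1},
$$
so $K\neq\emptyset$. We put
$$
K_u=K\cap\set{\bb{u}\le1}.
$$
As usual, an integer point is \newword{primitive} if its coordinates have greatest common divisor~$1$.

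\begin{lemma}\label{dictionary}
With the above notation:
\begin{itemize}
\item[(i)] $\bb{u}>0$ on $K$, the set $K_u$ is bounded, and so is each function $\bb{h}/\bb{u}$;
\item[(ii)] $w\mapsto w/\bb{u}(w)$ is a bijection from the primitive points of $K$ to the discrete extremal states, and the image of $w$ has denominator $\bb{u}(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each $h$ satisfies $h\le ku$ for some $k$, and then $\bb{h}\le k\bb{u}$. The first two claims follow by taking $h=x_1+\cdots+x_n$, and the third by dividing by $\bb{u}$.

(ii) For $e\in E_u$, the homomorphism $be$ is integer-valued iff $be\in\Zbb^n$. Hence the discrete extremal states are the rational points of $E_u$. A ray of $K$ through a rational point contains exactly one primitive point $w$, and exactly one point of $E_u$, namely the rational point $e=w/\bb{u}(w)$. The integer points of the ray are $w,2w,3w,\ldots$, so the least $b$ with $be\in\Zbb^n$ is $\bb{u}(w)$.
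\end{proof}

By a \newword{form} we mean a linear function on $\Rbb^n$ with integer coefficients. A \newword{cell} is a nonempty set $P\subseteq\Rbb^n$ defined by finitely many conditions of the types $a=0$ and $a>0$, where the $a$'s are forms. The equations define a rational subspace $V$ in which $P$ is open. Therefore $V$ is the span of $P$, and we set $\dim P=\dim V$.

The next lemma is the only place where the finiteness of the set of relations is used.

\begin{lemma}\label{cells}
Given $h_1,\ldots,h_s\in H$, there is a partition of $K$ into finitely many cells, on each of which every $\bb{h}_i$ agrees with a form.
\end{lemma}
\begin{proof}
Partition $\Rbb\p^n\setminus\set{0}$ into cells according to which coordinates vanish. Choose terms for the $h_i$, and run through all subterms of these and of the $p_j,q_j$ by increasing length, refining the partition so that the current subterm agrees with a form on each cell. Variables, $0$ and sums need no refinement. For $p\dotminus q$, take a cell on which $p,q$ agree with the forms $a,b$, and split it according as $a-b$ is positive, zero or negative; on each nonempty piece $p\dotminus q$ is $a-b$ or $0$. At the end, the relations $p_j=q_j$ are linear equations on each cell. The nonempty intersections of the cells with $K$ are thus cells, and give the required partition.
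\end{proof}

\begin{definition}\label{volume}
Fix a finite partition of $K$ into cells on which $\bb{u}$ agrees with a form, and let $D\ge1$ be the largest dimension of a cell. If $P$ is a cell of dimension $l$ and span $V$, we choose a $\Zbb$-basis of $V\cap\Zbb^n$ and use it to identify $(V,V\cap\Zbb^n)$ with $(\Rbb^l,\Zbb^l)$. We let $\lambda$ be the measure on $K$ that is, in these coordinates, Lebesgue measure on each $D$-dimensional cell, and is zero on the other cells.
\end{definition}

For each cell $P$, the set $P\cap K_u$ is bounded and contains $P\cap\set{\bb{u}<1}$, which is nonempty and open in the span of $P$. Hence $0<\lambda(K_u)<\infty$.

\section{Sums over primitive points}

We write $\zeta(D)=\sum_{k\ge1}k^{-D}$. All we need to know about this number is that, for $D\ge2$,
\begin{equation}\label{zeta}
\sum_{k\ge2}\frac{1}{k^D}<\sum_{k\ge2}\frac{1}{k(k-1)}=1.
\end{equation}

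\begin{lemma}\label{count}
Assume $D\ge2$, and let $f:K\to\Rbb\p$ be bounded, continuous, and constant on rays. For real $t>0$, let $S(t)$ be the sum of $f(w)$ over the primitive points $w\in K$ with $\bb{u}(w)\le t$. Then
$$
\lim_{t\to\infty}\frac{S(t)}{t^D}=\frac{1}{\zeta(D)}\int_{K_u}f\ud\lambda .
$$
\end{lemma}
\begin{proof}
Call the integral $I$, and let $T(t)$ be the analogous sum over all integer points. Both sums are finite, because $tK_u$ is bounded.

Let $P$ be a cell, with span identified with $\Rbb^l$, and let $g:\Rbb^l\to\Rbb$ equal $f$ on $P\cap K_u$ and $0$ elsewhere. This function is bounded, has bounded support, and is continuous off finitely many affine hyperplanes; it is therefore Riemann-integrable. The contribution of $P$ to $T(t)$ is $\sum_{w\in\Zbb^l}g(w/t)$, which is $t^l$ times a Riemann sum for $g$ on a grid of side $1/t$. Adding over the cells we get
\begin{equation}\label{riemann}
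\lim_{t\to\infty}T(t)/t^D=I.
\end{equation}

Put $R(t)=S(t)/t^D-I/\zeta(D)$. We have $0\le S\le T$, and $T$ is nondecreasing and vanishes for $t<1$; by~\eqref{riemann}, $R$ is bounded on $(0,\infty)$. Each integer point of $K$ is uniquely of the form $kw$, with $k\ge1$ an integer and $w\in K$ primitive. Thus $T(t)=\sum_{k\ge1}S(t/k)$, which after division by $t^D$ reads
$$
R(t)=\biggl(\frac{T(t)}{t^D}-I\biggr)-\sum_{k\ge2}\frac{R(t/k)}{k^D}.
$$
Let $L=\limsup_{t\to\infty}\abs{R(t)}<\infty$. The term in parentheses tends to $0$ and the series converges uniformly in $t$, so $L\le L\sum_{k\ge2}k^{-D}$. By~\eqref{zeta}, $L=0$.
\end{proof}

\section{The main result}

As in~\cite{PR}, the Ces\`aro limit of a finite list is understood to be its arithmetic mean.

\begin{theorem}[Panti--Ravotti]\label{main}
Let $u$ be a unit of the finitely presented cancellative hoop $H$. List the discrete extremal states of $(H,u)$ as $e_1,e_2,\ldots$, each appearing once, so that the denominators never decrease. Then
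$$
m_u(h)=\lim_{k\to\infty}\frac{e_1(h)+\cdots+e_k(h)}{k}
$$
exists for each $h\in H$ and is the same for all such lists, and $m_u$ is an automorphism-invariant state. The list is finite iff $D=1$, and for $D\ge2$ we have
\begin{equation}\label{formula}
m_u(h)=\frac{1}{\lambda(K_u)}\int_{K_u}\frac{\bb{h}}{\bb{u}}\ud\lambda .
\end{equation}
\end{theorem}
\begin{proof}
If $D=1$ the cells are rational rays. The list then has one entry for each cell, and its mean does not depend on the order.

Let $D\ge2$, and let $S_h(t)$ be the sum of $e(h)$ over the discrete extremal states $e$ of denominator at most $t$. By Lemma~\ref{dictionary} this is the sum of Lemma~\ref{count} for $f=\bb{h}/\bb{u}$, so
$$
\lim_{t\to\infty}\frac{S_h(t)}{t^D}=c(h),\qquad\text{where}\quad
c(h)=\frac{1}{\zeta(D)}\int_{K_u}\frac{\bb{h}}{\bb{u}}\ud\lambda .
$$
Note that $S_u(t)$ counts the states of denominator at most $t$, and that $c(u)>0$. Hence the list is infinite, and the denominator $b_k$ of $e_k$ tends to infinity. The states $e_1,\ldots,e_k$ include all those of denominator less than $b_k$, and none of denominator greater than $b_k$. Therefore
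$$
S_h(b_k-1)\le e_1(h)+\cdots+e_k(h)\le S_h(b_k),
$$
and $\bigl(e_1(h)+\cdots+e_k(h)\bigr)/b_k^D\to c(h)$. For $h=u$ this says $k/b_k^D\to c(u)$. Taking the quotient, we find that $m_u(h)$ exists and equals $c(h)/c(u)$. This is~\eqref{formula}, in which the list does not appear.

In either case $m_u$ is a state, because averages and pointwise limits of states are states. If $\sigma$ is an automorphism fixing $u$, then $e\mapsto e\circ\sigma$ permutes $E_u$ and leaves the range of each $e$ unchanged. So $e_1\circ\sigma,e_2\circ\sigma,\ldots$ is again a list as in the statement, and $m_u\circ\sigma=m_u$.
\end{proof}

\section{Absolute continuity}

We now deduce the second theorem of~\cite{PR} from~\eqref{formula}. Let $X$ be a compact Hausdorff space, and suppose that our finitely presented $H$ is a subhoop of $C(X)\p$ which is \newword{separating}: for all $x\neq y$, some element of $H$ vanishes at $x$ and not at~$y$. Then $H$ has no common zero, so units are strictly positive functions. Let $u,v$ be two units. By Lemma~\ref{cells} we may use the same partition, and hence the same $D$ and $\lambda$, for both.

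The following facts are standard, (i) being a case of Yosida's representation~\cite{Y}.

\begin{lemma}\label{spectrum}
Under these assumptions:
\begin{itemize}
\item[(i)] the map sending $x$ to the state $h\mapsto h(x)/u(x)$ is a homeomorphism from $X$ to $E_u\subset\Rbb^n$;
\item[(ii)] $X$ has topological dimension $d=D-1$;
\item[(iii)] a finite Borel measure on $X$ is determined by the integrals of the elements of $H$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map is continuous and injective, and $X$ is compact, so only surjectivity is in question. Suppose that $e\in E_u$ is missed. For each $x$ there are $h\in H$ and positive integers $a,b$ such that $a/b$ lies strictly between $e(h)$ and $h(x)/u(x)$. One of $bh\dotminus au$ and $au\dotminus bh$ is then positive at $x$ and annihilated by $e$. By compactness some finite sum of such elements is positive everywhere, and a multiple of it dominates $u$. This gives $e(u)=0$, which is absurd.

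(ii) The compact set $E_u$ is the union of the closures of the sets $P\cap\set{\bb{u}=1}$, for $P$ a cell, and these are polytopes of dimension $\dim P-1$. The topological dimension of a finite union of polytopes is the largest of their affine dimensions~\cite[Chapters~III and~IV]{HuW}.

(iii) The functions $(h-g)/k$, with $h,g\in H$ and $k\ge1$ an integer, form a sublattice and a $\Qbb$-subspace of $C(X)$. By separation they approximate any prescribed values at two points, so they are uniformly dense by the lattice form of the Stone--Weierstrass theorem. As $X$ is metrizable by (i), the integrals of continuous functions determine the measure.
\end{proof}

\begin{theorem}[Panti--Ravotti]\label{density}
There are unique finite Borel measures $\mu_u,\mu_v$ on $X$ such that $m_u(h)=\int h\ud\mu_u$ and $m_v(h)=\int h\ud\mu_v$ for all $h\in H$. They are mutually absolutely continuous. If $d=0$ then $\mathrm{d}\mu_v=(u/v)\ud\mu_u$, while if $d\ge1$ then
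$$
\mathrm{d}\mu_v=C\Bigl(\frac{u}{v}\Bigr)^{d+2}\ud\mu_u,\qquad
C=\frac{\lambda(K_u)}{\lambda(K_v)}
=\biggl(\int_X\frac{u^{d+2}}{v^{d+1}}\ud\mu_u\biggr)^{-1}.
$$
\end{theorem}
\begin{proof}
Uniqueness is Lemma~\ref{spectrum}(iii). If $d=0$, then $X$ has finitely many points, say $N$, and all extremal states are discrete. The measures $\mu_u,\mu_v$ give the point $x$ the masses $1/(Nu(x))$ and $1/(Nv(x))$, and the claim follows.

Let $d\ge1$, and let $\pi:K\to X$ send $w$ to the point corresponding to $w/\bb{u}(w)$. This map is continuous and constant on rays, and $w$ is a positive multiple of the evaluation at $\pi(w)$. Thus $\bb{h}/\bb{u}=(h/u)\circ\pi$ and $\bb{h}/\bb{v}=(h/v)\circ\pi$. By~\eqref{formula}, the measure $\mu_u$ exists and is given by
\begin{equation}\label{measure}
\int_X f\ud\mu_u=\frac{1}{\lambda(K_u)}\int_{K_u}\frac{f}{u}\circ\pi\ud\lambda
\qquad\bigl(f\in C(X)\bigr),
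\end{equation}
and likewise for $v$.

Let $P\subseteq\Rbb^D$ be a $D$-dimensional cell, and let $g\in C(X)$. The ray through a point $\theta$ of $P\cap S^{D-1}$ leaves $K_u$ at radius $1/\bb{u}(\theta)$, and $K_v$ at radius $1/\bb{v}(\theta)$. In polar coordinates, therefore,
$$
\int_{P\cap K_v}g\circ\pi\ud\lambda
=\frac{1}{D}\int_{P\cap S^{D-1}}\frac{g(\pi(\theta))}{\bb{v}(\theta)^D}\ud\theta
=\int_{P\cap K_u}(g\circ\pi)\Bigl(\frac{\bb{u}}{\bb{v}}\Bigr)^D\ud\lambda .
$$
Taking $g=f/v$, summing over $P$ and using~\eqref{measure}, we obtain
$$
\lambda(K_v)\int_X f\ud\mu_v=\lambda(K_u)\int_X f\cdot\Bigl(\frac{u}{v}\Bigr)^{D+1}\ud\mu_u .
$$
Since $D+1=d+2$ this is the stated density, and $f=v$ gives the second expression for $C$. In both cases the density is strictly positive, so the two measures have the same nullsets.
\end{proof}

\begin{example}
Let $H$ be free on two generators, represented on $X=[0,1]$ by $x_1=s$ and $x_2=1-s$. Then $K$ is the nonnegative quadrant without the origin, $D=2$, and $\lambda$ is area. For $u=x_1+x_2$ the region $K_u$ is a triangle of area $1/2$, the discrete extremal states are the evaluations at the Farey fractions, and $\mu_u$ is Lebesgue measure. For $v=x_1+(x_2\dotminus x_1)=\max\set{s,1-s}$ the region $K_v$ is the unit square without the origin, and hence
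$$
\mathrm{d}\mu_v=\frac{\mathrm{d}s}{2\max\set{s,1-s}^3}.
$$
As a check, $\int v\ud\mu_v=\int_{1/2}^1s^{-2}\ud s=1$.
\end{example}

\end{document}
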